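\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\let\emph\relax
\DeclareTextFontCommand{\emph}{\bfseries\em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ON}{\mathrm{O}(N)}
\newcommand{\SON}{\mathrm{SO}(N)}
\newcommand{\Web}{\mathbf{Web}}
\newcommand{\Rep}{\mathbf{Rep}}
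\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mer}{\mathrm{m}}
\newcommand{\spl}{\mathrm{s}}
\newcommand{\cro}{\mathrm{x}}

\begin{document}

\title{Orthogonal webs without Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bodish and Tubbenhauer that orthogonal
webs present the tilting representations of the orthogonal group in
characteristic different from two. The proof also gives an integral basis of
webs, and shows that one family of defining relations is redundant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper derives the diagrammatic presentation of tilting representations of
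the orthogonal group from a \emph{leading term argument}.

\subsection{Motivation}

Cautis--Kamnitzer--Morrison \cite{CKM} used skew Howe duality to describe, by
generators and relations, the intertwiners between tensor products of exterior
powers in type A. Their diagrams are called \emph{webs}. Elias \cite{El} proved
an integral version, and Sartori--Tubbenhauer \cite{ST} treated the orthogonal
group in characteristic zero. Bodish--Tubbenhauer \cite{BT} then proved the
orthogonal presentation in every characteristic other than two.

Theirs is the only proof of this result that we know. It compares both webs and
intertwiners with a Schur algebra for $\mathfrak{so}_{2m}$. This requires a
presentation of the divided power algebra, the higher Serre relations for webs
(deduced from Elias' theorem), and a version of Howe duality in positive
characteristic \cite{AR} that is compatible with the diagrams. We compare webs
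and intertwiners directly, and use none of these.

\subsection{What we prove}

Fix $N\geq 1$ and an infinite field $\F$ of characteristic $\neq 2$ containing
$\sqrt{-1}$. Let $V=\F^{N}$ have orthonormal basis $v_{1},\dots,v_{N}$, and let
$\ON$ be its orthogonal group. The category $\Web_{\F}$ of orthogonal webs is
recalled in Definition~\ref{D:Web}, and tilting representations in
Section~\ref{S:Tilting}. The following is the main theorem of \cite{BT}.

\begin{theorem}\label{T:Main}
The assignment $k\mapsto\Lambda^{k}V$ extends to a fully faithful symmetric
ribbon $\F$-linear functor
\[
\PP\colon\Web_{\F}\to\Rep_{\F}\big(\ON\big).
\]
It induces an equivalence of symmetric ribbon $\F$-linear categories from the
additive idempotent closure of $\Web_{\F}$ to the category
$\Tilt_{\F}\big(\ON\big)$ of tilting representations.
\end{theorem}

Along the way we obtain a basis of the web category over any commutative ring
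(Theorem~\ref{T:Basis}). We also show that the higher $E$-$F$ relations follow
from the other relations (Corollary~\ref{C:Redundant}), which is left open in
\cite[Section 3.3]{BT}.

\subsection{How we prove this}

Bend all boundary points to the top and number them $1,\dots,n$. A multiset of
arcs $(i,j)$ between these points defines a web. We give it the \emph{weight}
$\sum ij$, and we order arcs componentwise.

\begin{enumerate}[label=\arabic*.]
\item The webs of this form span.

\item If more than $N$ arcs form a chain, route them through a single strand.
The result is zero. Expanding it gives the original web, with coefficient
$\pm1$, plus webs of smaller weight.

\item If there is no such chain, then the arcs split into $N$ families of nested
arcs. Put the vector $v_{c}$ on the $c$th family. This gives a coordinate that
is $\pm1$ on our web and zero on all others of at most the same weight. So $\PP$
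is faithful in every characteristic.

\item Fullness follows by comparing dimensions with the case $\F=\C$.
\end{enumerate}

We quote three things: some local identities for type A webs, the classical
first fundamental theorem for $\mathrm{O}_{N}(\C)$, and standard facts on
tilting representations of the connected group $\SON$. No result of \cite{BT} is
used.

\begin{remark}
The closest earlier work is as follows. Step 1 is known in other forms. Our webs
are bent versions of the chicken foot diagrams of \cite{BEEO} and of their
orthogonal analogs in \cite[Section 6.3]{BT}, and Shen--Song--Wang \cite{SSW}
prove a basis theorem of this kind for webs with no bound on the labels. The
combinatorics of steps 2 and 3 is due, in characteristic zero, to Baik--Rains
\cite[Section 8]{BR}. They construct bases of classical invariants indexed by
multisets without long increasing subsequences, together with a straightening
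algorithm. Step 3 also uses the familiar fact that the nested matching is an
extreme term of a Pfaffian. What we add is that this straightening can be done
inside the presented category with leading coefficient $\pm1$, and that this is
enough to prove Theorem~\ref{T:Main}.
\end{remark}

\section{Webs and fans}\label{S:Webs}

\begin{notation}
In Sections~\ref{S:Webs} and~\ref{S:Basis} we work over any commutative ring
$\kk$, and $V=\kk^{N}$. We omit the sign $\wedge$. For $K=(k_{1},\dots,k_{n})$
we write $\Lambda^{K}=\Lambda^{k_{1}}V\otimes\dots\otimes\Lambda^{k_{n}}V$.
Diagrams are read upwards.
\end{notation}

\subsection{A recap on orthogonal webs}

We write \cite[Definition 3.1]{BT} in formulas.

\begin{definition}\label{D:Web}
The pivotal $\kk$-linear category $\Web_{\kk}$ is generated by self-dual objects
$k\in\Z_{\geq0}$, with caps $\cap_{k}$ and cups $\cup_{k}$, and by
\emph{merges, splits and crossings}
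\[
\mer_{k,l}\colon k\otimes l\to k+l,\qquad
\spl_{k,l}\colon k+l\to k\otimes l,\qquad
\cro_{k,l}\colon k\otimes l\to l\otimes k.
\]
The object $0$ is the unit $\one$, and strands labeled $0$ are erased. Diagrams
are taken up to planar isotopy, so that merges rotate to splits and crossings to
crossings. The relations are:
\begin{enumerate}[label=(R\arabic*)]
\item The \emph{exterior relation} $1_{k}=0$ for $k>N$.

\item \emph{Associativity} of merges, \emph{coassociativity} of splits, and
\emph{digon removal} $\mer_{k,l}\spl_{k,l}=\binom{k+l}{k}1_{k+l}$.

\item The \emph{Schur relation}: for $k+l=r+t$,
\[
\spl_{r,t}\mer_{k,l}=\sum_{k-a+b=r}(-1)^{ab}
(\mer_{k-a,b}\otimes\mer_{a,l-b})(1\otimes\cro_{a,b}\otimes1)
(\spl_{k-a,a}\otimes\spl_{b,l-b}).
\]

\item \emph{Circle removal} $\cap_{k}\cup_{k}=\binom{N}{k}$, and the
\emph{lollipop relation} $\cap_{a}\spl_{a,a}=0$ for $a>0$.

\item The \emph{higher $E$-$F$ relations}
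\[
e^{(a)}f^{(b)}1_{k\otimes l}=\sum_{t\geq0}\binom{k+l-N+a-b}{t}
f^{(b-t)}e^{(a-t)}1_{k\otimes l},
\]
where $e^{(a)}=(\mer\otimes\mer)(1\otimes\cup_{a}\otimes1)$ and
$f^{(a)}=(1\otimes\cap_{a}\otimes1)(\spl\otimes\spl)$.
\end{enumerate}
Terms with a negative label are zero.
\end{definition}

\begin{remark}
In \cite{BT} the lollipop relation is stated for all digons whose two outer
labels differ. By coassociativity each of these contains some
$\cap_{a}\spl_{a,a}$, so the two versions are equivalent. For (R5) we follow the
formula in \cite[Section 3.2]{BT}. The picture in their definition has to be
read with $e$ and $f$ in this order, as the case $k=l=0$, $a=b=1$ shows.
\end{remark}

\subsection{The functor}

For $S\subset\{1,\dots,N\}$ let $v_{S}$ and $\bar{v}_{S}=\pm v_{S}$ be the
products of the $v_{c}$, $c\in S$, in increasing and in decreasing order.
Transposes are taken with respect to the bases $v_{S}$.

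\begin{lemma}\label{L:Functor}
There is a monoidal functor $\PP$ from $\Web_{\kk}$ to $\kk$-modules that sends
$k$ to $\Lambda^{k}V$, merges to multiplication, crossings to the flip,
$\cup_{k}$ to $\sum_{|S|=k}v_{S}\otimes\bar{v}_{S}$, and splits and caps to the
transposes of merges and cups. All these maps are $\ON$-equivariant.
\end{lemma}

\begin{proof}
The splits are the components of the coproduct of $\Lambda V$, and the caps are,
up to sign, the symmetric forms induced from $V$. This gives equivariance, the
zigzag identities and the rotation of crossings. Merges rotate to splits because
\[
\sum_{|S|=k,\,|T|=l}v_{S}v_{T}\otimes\bar{v}_{T}\otimes\bar{v}_{S}
=\sum_{|U|=k+l}v_{U}\otimes\spl_{l,k}(\bar{v}_{U}),
\]
and likewise in the other direction. Indeed, $v_{S}v_{T}=\pm v_{U}$ implies
$\bar{v}_{T}\bar{v}_{S}=\pm\bar{v}_{U}$ with the same sign. Relations (R1)--(R3)
are standard identities in the graded bialgebra $\Lambda V$. The circle counts
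$k$-subsets. The lollipop vanishes because a split produces disjoint sets and a
cap requires equal ones.

Relation (R5) is an identity of integer matrices, so we check it over $\Q$. On
$\Lambda V\otimes\Lambda V$ we have $e=e^{(1)}=\sum_{c}e_{c}$, where
$e_{c}(y\otimes z)=yv_{c}\otimes v_{c}z$, and $e^{(a)}=e^{a}/a!$. Transposing
gives $f=\sum_{c}f_{c}$ and $f^{(a)}=f^{a}/a!$. For $c\neq d$ the operators
$e_{c}$ and $f_{d}$ anticommute in each tensor factor, so they commute. The
commutator $[e_{c},f_{c}]$ multiplies $v_{S}\otimes v_{T}$ by $1$, $0$ or $-1$,
according as $c$ lies in both, one or neither of $S$ and $T$. Hence
$[e,f]=k+l-N$ on $\Lambda^{(k,l)}$. So $e$ and $f$ define an action of
$\mathfrak{sl}_{2}$, and (R5) is the usual commutation rule for divided powers
\cite[Section 26.2]{Hu}.
\end{proof}

\subsection{Three moves}

A \emph{fan} is an iterated merge, possibly rotated. By associativity we can
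draw it as one vertex with a \emph{trunk} and any number of \emph{branches}:
\[
\begin{tikzpicture}[baseline=0.6cm,line width=1.4pt]
\draw (0,0)node[below]{$r_{1}$} -- (1,0.7);
\draw (0.7,0)node[below]{$r_{2}$} -- (1,0.7);
\draw (2,0)node[below]{$r_{p}$} -- (1,0.7);
\draw (1,0.7) -- (1,1.3)node[above]{$r_{1}+\dots+r_{p}$};
\node at (1.25,0.1){$\cdots$};
\node[right] at (2.4,1.05){trunk};
\node[right] at (2.4,0.2){branches.};
\end{tikzpicture}
\]
A fan with one branch is just a strand. From now on we only need to know webs up
to sign.

\begin{lemma}\label{L:Moves}
The category $\Web_{\kk}$ is symmetric ribbon with trivial twist. Up to sign, a
diagram of fans depends only on its underlying labeled graph, with trunks and
boundary points marked. Moreover:
\begin{enumerate}
\item (Absorb.) If the trunk of one fan is a branch of another, then the two
combine into a single fan.

\item (Simplify.) An edge with positive label that joins two branches of one fan
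makes the diagram zero. Two edges with labels $a,b$ that join branches of one
fan to branches of another can be replaced by $\pm\binom{a+b}{a}$ times one edge
with label $a+b$.

\item (Expand.) Two fans with a common trunk, and with branches
$r_{1},\dots,r_{p}$ and $t_{1},\dots,t_{q}$, can be replaced by
$\sum_{B}\pm D_{B}$. Here $B$ runs over the nonnegative integer matrices with
row sums $r_{i}$ and column sums $t_{j}$. In $D_{B}$ each old branch is the
trunk of a new fan, and an edge labeled $B_{ij}$ joins the fan on $r_{i}$ to the
fan on $t_{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $\cro_{k,l}$ by $(-1)^{kl}$, (R2) and (R3) are the defining
relations of the Schur category. We recall three of their consequences from
\cite[Section 4 and Appendix]{BEEO}; see also \cite[Theorem 1]{Br} and the
formulas following it, at $q=1$. First, the crossings satisfy the relations of
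the symmetric group and slide past merges and splits. Second,
$\mer_{l,k}\cro_{k,l}=(-1)^{kl}\mer_{k,l}$. Third,
\begin{equation}\label{Eq:Crossing}
\cro_{k,k}=\sum_{b=0}^{k}(-1)^{b}E_{b}F_{b},\qquad
\begin{aligned}
E_{b}&=(\mer_{k-b,b}\otimes1_{k})(1_{k-b}\otimes\spl_{b,k}),\\
F_{b}&=(1_{k-b}\otimes\mer_{b,k})(\spl_{k-b,b}\otimes1_{k}).
\end{aligned}
\end{equation}
Since crossings rotate to crossings and square to the identity, they also slide
past cups and caps. Rotating the merge in $E_{b}$ and using coassociativity
gives
\[
\cap_{k}E_{b}=\cap_{k-b}\,(1_{k-b}\otimes\cap_{b}\spl_{b,b}\otimes1_{k-b})
(1_{k-b}\otimes\spl_{2b,k-b}),
\]
which is zero for $b>0$. So \eqref{Eq:Crossing} gives
$\cap_{k}\cro_{k,k}=\cap_{k}$, that is, the twist is trivial. (This use of
\eqref{Eq:Crossing} is indicated in \cite[Section 3.1]{BT}.) By the graphical
calculus for symmetric categories with duals \cite{Se}, a diagram now depends
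only on its graph and on the order of the branches at each fan. Changing this
order costs a sign.

Move (a) is associativity. For (b), use (a) backwards to split off a lollipop or
a digon. Move (c) is trivial if $p=1$ or $q=1$, and it is (R3) if $p=q=2$.
Otherwise we may assume $p>2$, and we induct on $p+q$: group the first $p-1$
branches into one, apply the cases $(2,q)$ and $(p-1,q)$ in turn, and absorb.
Each $B$ arises exactly once.
\end{proof}

\section{A basis of webs}\label{S:Basis}

\subsection{Arc diagrams}

Let $\Gamma$ be a graph on $\{1,\dots,n\}$ with edges labeled in $\Z_{\geq0}$,
where loops and parallel edges are allowed. Replace each vertex $i$ by a fan
whose branches are the edge ends at $i$ and whose trunk runs to the $i$th top
boundary point. This defines, up to a sign that we fix arbitrarily, a web
\[
w(\Gamma)\colon\one\to K=(k_{1},\dots,k_{n}).
\]
We call $K$ the \emph{degree} of $\Gamma$. The \emph{weight} $\wt\Gamma$ is the
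sum over all edges of $a\cdot i\cdot j$, where $a$ is the label of the edge and
$i,j$ are its ends.

\begin{definition}
An \emph{arc} is a pair $(i,j)$ with $1\leq i<j\leq n$. An \emph{arc diagram} is
a finite multiset of arcs. We view it as a graph without loops or parallel
edges, labeled by the multiplicities. Order pairs by
\[
(i,j)\leq(i',j')\iff i\leq i'\text{ and }j\leq j'.
\]
An arc diagram is \emph{admissible} if every chain in it has at most $N$ arcs,
counted with multiplicity.
\end{definition}

By Lemma~\ref{L:Moves}.(b), each $w(\Gamma)$ is zero or an integer multiple of
$w(A)$ for an arc diagram $A$ of the same degree and weight.

\begin{example}
The arc diagrams of degree $(1,1,1,1)$ are
\[
\begin{tikzpicture}[scale=0.6,line width=1.4pt]
\draw (1,0) arc(180:0:0.5); \draw (3,0) arc(180:0:0.5);
\draw (7,0) arc(180:0:1); \draw (8,0) arc(180:0:1);
\draw (13,0) arc(180:0:1.5); \draw (14,0) arc(180:0:0.5);
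\node at (2.5,-0.7){$(1,2),(3,4)$};
\node at (8.5,-0.7){$(1,3),(2,4)$};
\node at (14.5,-0.7){$(1,4),(2,3)$};
\end{tikzpicture}
\]
and their weights are $14$, $11$ and $10$. The first two are chains. So only the
last one is admissible for $N=1$, and all three are admissible for $N\geq2$.
\end{example}

\begin{lemma}\label{L:Span}
The webs $w(A)$, for arc diagrams $A$ of degree $K$, span $\Hom(\one,K)$.
\end{lemma}

\begin{proof}
Splits are rotated merges, so every diagram with source $\one$ is built from the
empty one by stacking cups, crossings, merges and caps on top. It suffices to
show that these operations preserve the span of the $w(\Gamma)$. A cup adds an
edge on two new vertices, a crossing swaps two vertices, and a merge identifies
two vertices.

Now let a cap with label $k$ join the boundary points $i$ and $i+1$ of $w(A)$.
We induct on $k$, the case $k=0$ being trivial. Let $a\leq k$ be the
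multiplicity of $(i,i+1)$ in $A$. If $a=k$, then the cap closes a circle, which
is a scalar. If $a<k$, expand the fans at $i$ and $i+1$, whose common trunk is
the cap. In each summand, a new fan on an edge leading to a third vertex is
absorbed by the fan of that vertex. The only other new fans are the two on the
edge $(i,i+1)$, and this edge is their common trunk. So each summand is some
$\pm w(\Gamma)$ with a cap of label $a<k$ on top, and induction applies.
\end{proof}

\subsection{Straightening}

\begin{lemma}\label{L:Straighten}
If $A$ is not admissible, then $w(A)$ is an integer combination of webs $w(A')$
with $\wt A'<\wt A$.
\end{lemma}

\begin{proof}
Choose a chain $C$ in $A$ with more than $N$ arcs, and include in $C$ all copies
in $A$ of each of its arcs. View $C$ as the $n\times n$ matrix of its
multiplicities, with row sums $r_{i}$ and column sums $t_{j}$.

Start with $w(A\setminus C)$ and give the fan at each vertex $i$ two more
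branches, labeled $r_{i}$ and $t_{i}$. Collect the branches $r_{1},\dots,r_{n}$
in one new fan and $t_{1},\dots,t_{n}$ in another, and join the trunks of these
two fans. This trunk has label $>N$, so the web is zero by (R1). Expanding and
absorbing gives
\begin{equation}\label{Eq:Straighten}
0=\sum_{B}\pm w(\Gamma_{B}).
\end{equation}
Here $B$ runs over the nonnegative integer matrices with the same row and column
sums as $C$, and $\Gamma_{B}$ is $A\setminus C$ with an extra edge labeled
$B_{ij}$ between $i$ and $j$ for every pair $(i,j)$. Since $C$ and
$A\setminus C$ have no arc in common, $\Gamma_{C}$ has no parallel edges, and
the term $B=C$ is exactly $\pm w(A)$.

It remains to show that $C$ is the only matrix $B$ that maximizes
$\sum_{i,j}ijB_{ij}$. Suppose that $B$ has positive entries at $(i,j)$ and
$(i',j')$ with $i<i'$ and $j>j'$. Moving one unit from each of them to $(i,j')$
and $(i',j)$ preserves the row and column sums, and increases the sum by
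$(i'-i)(j-j')>0$. So a maximizer is supported on a chain. A matrix supported on
a chain is determined by its row and column sums, because it pairs the sorted
list of row indices with the sorted list of column indices, both taken with
multiplicity. Hence the maximizer is $C$.
\end{proof}

\subsection{Independence}

A \emph{matching} $M$ is a set of arcs with pairwise disjoint ends, and
$\partial M$ is its set of ends. Two arcs are incomparable exactly if they are
strictly nested. A set of pairwise incomparable arcs is therefore a matching,
which we call a \emph{rainbow}. It may be empty.

\begin{lemma}\label{L:Rainbow}
We have the following.
\begin{enumerate}
\item An admissible arc diagram is a sum of $N$ rainbows.
\item Among the matchings with a given set of ends, the rainbow is the unique
one of minimal weight.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} This is Mirsky's argument \cite{Mi}. The minimal arcs form a
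rainbow. Removing one copy of each of them shortens every longest chain. Repeat
this $N$ times.

\textit{(b).} For $a<b<c<d$ we have $ad+bc<ac+bd<ab+cd$. So replacing two arcs
that are not nested by the nested pair with the same ends lowers the weight.
There is only one rainbow with given ends.
\end{proof}

\begin{lemma}\label{L:Independent}
The vectors $\PP(w(A))\in\Lambda^{K}$, for admissible $A$ of degree $K$, are
linearly independent.
\end{lemma}

\begin{proof}
Write $v(I_{1},\dots,I_{N})$ for the standard basis vector of $\Lambda^{K}$ in
which $v_{c}$ occurs in the $i$th tensor factor exactly if $i\in I_{c}$. To
compute $\PP(w(A))$, we take $\sum_{|S|=a}\pm v_{S}\otimes v_{S}$ for each arc
of multiplicity $a$, and multiply at the vertices. A choice of sets $S$ survives
exactly if, for every $c$, the arcs whose set contains $c$ form a matching
$M_{c}$. Thus
\begin{equation}\label{Eq:Color}
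\PP(w(A))=\sum_{A=M_{1}+\dots+M_{N}}\pm v(\partial M_{1},\dots,\partial M_{N}),
\end{equation}
where the sum is over ordered decompositions into matchings.

Suppose that $\sum_{A'}c_{A'}\PP(w(A'))=0$ is a nontrivial relation, and choose
$A$ of maximal weight with $c_{A}\neq0$. Write $A=R_{1}+\dots+R_{N}$ as a sum of
rainbows, and consider the coefficient of
$v(\partial R_{1},\dots,\partial R_{N})$. By \eqref{Eq:Color}, each contribution
to it comes from a decomposition $A'=M_{1}+\dots+M_{N}$ with $c_{A'}\neq0$ and
$\partial M_{c}=\partial R_{c}$ for all $c$. Since $\wt A'\leq\wt A$,
Lemma~\ref{L:Rainbow}.(b) forces $M_{c}=R_{c}$ for all $c$. So the coefficient
is $\pm c_{A}\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Basis}
Over any commutative ring $\kk$, the webs $w(A)$, for admissible $A$ of degree
$K$, are a basis of $\Hom_{\Web_{\kk}}(\one,K)$, and $\PP$ is faithful.
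\end{theorem}

\begin{proof}
These webs span by Lemmas~\ref{L:Span} and~\ref{L:Straighten} and induction on
the weight. Their images are independent by Lemma~\ref{L:Independent}. So they
are a basis, and $\PP$ is injective on $\Hom(\one,K)$. Cups and caps identify
every morphism space with one of this form, compatibly with $\PP$.
\end{proof}

\begin{corollary}\label{C:Redundant}
The relations {\upshape(R5)} follow from {\upshape(R1)--(R4)}.
\end{corollary}

\begin{proof}
We never applied (R5) to a web. So $\PP$ is also faithful on the category
defined by (R1)--(R4) alone, and (R5) holds after applying $\PP$.
\end{proof}

\section{The presentation theorem}\label{S:Proof}

We return to the field $\F$. The labels (T1)--(T4) refer to the standard facts
listed in Section~\ref{SS:SO}.

\begin{proposition}\label{P:Full}
The functor $\PP\colon\Web_{\F}\to\Rep_{\F}\big(\ON\big)$ is full.
\end{proposition}

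\begin{proof}
Let $b(K)$ be the number of admissible arc diagrams of degree $K$, and let
$d_{\F}(K)=\dim_{\F}(\Lambda^{K})^{\ON}$. By Theorem~\ref{T:Basis} the images
of webs form a subspace of dimension $b(K)$ in $(\Lambda^{K})^{\ON}$. So
$d_{\F}(K)\geq b(K)$, and we have to show equality for all $K$.

Over $\C$, the first fundamental theorem \cite[Section 5.3]{GW} says that the
invariants in $V^{\otimes r}$ are spanned by the permutations of
$(\sum_{c}v_{c}\otimes v_{c})^{\otimes r/2}$, and vanish for odd $r$. These
tensors are images of webs. For $r=k_{1}+\dots+k_{n}$, merges give a surjection
$V^{\otimes r}\to\Lambda^{K}$, which is surjective on invariants by complete
reducibility. Hence $d_{\C}(K)=b(K)$.

Since $2\neq0$ in $\F$, the space $(\Lambda^{K})^{\SON}$ is the sum of the two
eigenspaces of $\ON/\SON$. As $\Lambda^{N}V$ is the determinant, this gives
\[
\dim_{\F}(\Lambda^{K})^{\SON}=d_{\F}(K)+d_{\F}(K\otimes N).
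\]
The $\SON$-representation $\Lambda^{K}$ is tilting by (T1) and (T4), so the left
side does not depend on $\F$ by (T2). Comparing with $\C$ we get
\[
d_{\F}(K)+d_{\F}(K\otimes N)=b(K)+b(K\otimes N).
\]
Each term on the left is at least the corresponding term on the right, so
$d_{\F}(K)=b(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The functor $\PP$ of Lemma~\ref{L:Functor} sends crossings to flips and caps to
nondegenerate symmetric forms, so it is symmetric ribbon. It is faithful by
Theorem~\ref{T:Basis} and full by Proposition~\ref{P:Full}. It therefore
identifies the additive idempotent closure of $\Web_{\F}$ with the category of
summands of finite direct sums of the $\Lambda^{K}$. This category is
$\Tilt_{\F}\big(\ON\big)$ by Lemma~\ref{L:Tilting} below.
\end{proof}

\section{Background: tilting representations}\label{S:Tilting}

This section is standard, and independent of the previous ones.

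\subsection{The special orthogonal group}\label{SS:SO}

By our assumptions on $\F$, the group $\SON$ is split, connected and reductive.
Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be its Weyl and dual Weyl
representations. A representation is \emph{tilting} if it has a filtration by
the former and a filtration by the latter. For (T1)--(T3) see
\cite[Chapters II.2, II.4 and II.E]{Ja}.

\begin{enumerate}[label=(T\arabic*)]
\item Tilting representations are closed under sums, summands, duals and tensor
products. Each is a sum of indecomposable ones $T(\lambda)$, with $\lambda$
dominant. If $\lambda$ is a maximal weight of a tilting representation, then
$T(\lambda)$ is a summand of it.

\item If $M$ is tilting, then $\dim M^{\SON}$ is the coefficient of the trivial
character when the character of $M$ is expanded in Weyl characters.

\item We have $\mathrm{Ext}^{1}(\Delta(\lambda),\Delta(\mu))=0$ unless
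$\lambda<\mu$. Consequently, if $M$ has a Weyl filtration, then the weight
spaces of its maximal weights generate a direct sum $M'$ of Weyl
representations, and $M/M'$ has a Weyl filtration.

\item The $\Lambda^{k}V$ are tilting \cite[Section 3.6]{JMW}.
\end{enumerate}

Here is the well-known reason for (T4). For $N\leq2$ every representation is
tilting. For $N\geq3$, the representation $\Lambda V$ is isomorphic to the
Clifford algebra, which is a sum of tensor products of two (half) spin
representations. These are minuscule, hence tilting for the spin group, and (T1)
holds for that group as well.

\subsection{The orthogonal group}

Write $\Ind$ and $\Res$ for induction and restriction between $\SON$ and $\ON$.
The (dual) Weyl representations of $\ON$ are the indecomposable summands of the
$\Ind\Delta(\lambda)$, respectively of the $\Ind\nabla(\lambda)$, and tilting
representations are then defined as above; see \cite{AHR} and
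\cite[Section 7.2]{BT}.

\begin{lemma}\label{L:Tilting}
For a finite dimensional $\ON$-representation $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is tilting.
\item $\Res M$ is tilting.
\item $M$ is a summand of a finite direct sum of representations $\Lambda^{K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma\in\ON\setminus\SON$ normalizing the standard torus and Borel
subgroup. It preserves the order on weights. It fixes all weights if $N$ is odd,
and negates their last coordinate if $N$ is even. Since $2\neq0$ in $\F$, we
have
\begin{equation}\label{Eq:Ind}
\Ind\Res M\cong M\oplus(M\otimes\Lambda^{N}V).
\end{equation}

\textit{(a)$\Rightarrow$(b).} We have
$\Res\Ind\Delta(\lambda)\cong\Delta(\lambda)\oplus\Delta(\sigma\lambda)$, and
likewise for $\nabla$. So (dual) Weyl representations restrict to sums of (dual)
Weyl representations.

\textit{(b)$\Rightarrow$(a).} Suppose that $\Res M$ has a Weyl filtration. The
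subspace $M'$ in (T3) is $\ON$-stable, since $\sigma$ permutes the maximal
weights. By \eqref{Eq:Ind} it is a summand of $\Ind\Res M'$, so it is a sum of
Weyl representations of $\ON$ by Krull--Schmidt. By induction on the dimension,
$M$ has a Weyl filtration. The same argument for $M^{\ast}$ gives a dual Weyl
filtration of $M$.

\textit{(c)$\Rightarrow$(b).} Use (T1) and (T4).

\textit{(b)$\Rightarrow$(c).} Every dominant weight is $\lambda$ or
$\sigma\lambda$ for a partition $\lambda$ with at most $N/2$ rows. Let $K$ list
the column lengths of $\lambda$. Then $\lambda$ is the lexicographically largest
weight of $\Lambda^{K}$, so it is a maximal weight, and so is $\sigma\lambda$.
By (T1), $T(\lambda)$ and $T(\sigma\lambda)$ are summands of $\Res\Lambda^{K}$.
Hence $\Res M$ is a summand of $\Res X$ for some finite sum $X$ of
representations $\Lambda^{K}$. By \eqref{Eq:Ind}, $M$ is a summand of
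$X\oplus(X\otimes\Lambda^{N}V)$.
\end{proof}

\end{document}
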